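\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\graph}{\operatorname{graph}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Delta-convexity of the intrinsic distance]{Delta-convexity of the intrinsic distance on convex, semiconcave and DC surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{53C45, 52A20, 26B25}
\keywords{distance function, convex surface, DC function, semiconcave function, total curvature}

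\begin{abstract}
Rataj and Zaj\'\i\v cek proved that the squared intrinsic distance of a convex surface $X$ is DC on $X\times X$. For convex surfaces in $\R^3$ we remove the square. In every dimension we show that the distance from a point is DC on the whole of $X$, which disproves their conjecture. We also solve their problem on DC and semiconcave graphs: the answer is positive in dimension two and negative in all higher dimensions. An application to the Euclidean distance from a DC graph is given.
\end{abstract}

\maketitle

\section{Introduction}

A function is called DC if it is a difference of two convex functions. Such functions provide a second order calculus on the regular part of an Alexandrov space (see \cite{Per}, \cite{AB}). A convex surface $X\subset\R^{n+1}$ has natural DC charts at all its points, and the main theorem of Rataj and Zaj\'\i\v cek \cite[Theorem 3.4]{RZ} says that $\dist^2(x,y)$ is DC on $X\times X$ in these charts. Here $\dist$ is the intrinsic distance. Squaring discards the behaviour at small distances, and it was conjectured in \cite[Remark 3.7]{RZ} that for $n\ge2$ even $\dist(x_0,\cdot)$ need not be DC near $x_0$. We will prove (Theorems \ref{A} and \ref{B}) that
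\medskip

(A)\ \ {\it if $X\subset\R^3$ is a convex surface, then $\dist$ itself is DC on $X\times X$;}
\medskip

(B)\ \ {\it if $X$ is a convex surface of any dimension and $x_0\in X$, then $\dist(x_0,\cdot)$ is DC on the whole of $X$.}
\medskip

So the conjecture fails in every dimension. The exponent $1$ is optimal, since $\dist^p$ is not locally Lipschitz for $0<p<1$. We do not decide whether (A) holds for $n\ge3$.

The article \cite{RZ} ends with a problem: if $X$ is the graph of a semiconcave (resp.\ DC) function $f:\R^n\to\R$, must $\dist(x_0,\cdot)$ be DC on $X\setminus\{x_0\}$? We solve both versions for all $n$ (Theorems \ref{C} and \ref{D}):
\medskip

(C)\ \ {\it if $n\le2$ and $f$ is DC, then $\dist(x_0,\cdot)$ is DC, even on the whole of $X$;}
\medskip

(D)\ \ {\it if $n\ge3$, there is a counterexample with $f$ semiconcave and of class $C^{1,\beta}$ for every $\beta<1$.}
\medskip

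The closest later result known to us is due to Pokorn\'y and Zaj\'\i\v cek \cite{PZ}: the Euclidean distance from the graph of a DC function $\R\to\R$ is DC. They left open the case of functions of several variables. The construction behind (D) gives a negative answer there (Theorem \ref{E}).

As in \cite{RZ} and \cite{PZ}, our positive results come from approximating the surface and finding convex compensating functions with uniformly bounded Lipschitz constants. In \cite{RZ} a combination of $f$ and $|x|^2$ suffices. Without the square the estimates have to be scale invariant, and other functions are needed. For (C) we also bound the total curvature of minimal curves on two-dimensional DC graphs. For convex surfaces such bounds go back to Liberman and Usov (see \cite{LP}), and for semiconcave ones to Reshetnyak \cite{Re}. The Gauss--Bonnet formula for regions between a geodesic and a comparison curve is used for a similar purpose in \cite{LP}. Our splitting of the range of a gradient into small pieces is in the spirit of the treatment of inverse DC mappings in \cite{VZ}.

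Section 2 collects standard facts. Convex surfaces are treated in Section 3, and DC and semiconcave surfaces in Section 4. Section 5 contains the application and Section 6 some questions.

\section{Preliminaries}

We use Hartman's theorems \cite{Ha}: a locally DC function on an open convex set is DC, and compositions of locally DC mappings are locally DC. A {\it convex surface} is the boundary of a compact convex set with nonempty interior. A function on it is {\it DC} if it is locally DC in the charts which represent the surface as a graph of a convex function. On $X\times X$ we use products of these charts. A function $u$ is {\it semiconcave} if $u-c|x|^2$ is concave for some $c$.

For $f:\R^n\to\R$ put $F(x)=(x,f(x))$ and $e=(0,\dots,0,1)$, and let $\rho(x,y)=\rho_f(x,y)$ be the intrinsic distance of $F(x)$ and $F(y)$ in $\graph f$. If $f$ is $L$-Lipschitz and $\Lambda:=\sqrt{1+L^2}$, then $|x-y|\le\rho(x,y)\le\Lambda|x-y|$. The letters $c,C,C_1$ denote positive constants depending only on $L$ and $n$. A {\it minimal curve} is a shortest curve $\Gamma=F\circ\gamma$ parametrized by arc length. For smooth $f$ we write $T=\Gamma'$, and $\nu$ is the upward unit normal.

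If $n=1$ and $f$ is DC, then $\rho(x,y)=|s(x)-s(y)|$, where $s'=\sqrt{1+f'^2}$ has locally bounded variation. So $\rho$ is DC, and we assume $n\ge2$ from now on.

\begin{lemma}\label{approx}
For $i=1,2$, let $f_i^k$ be smooth, convex, uniformly Lipschitz functions converging locally uniformly to $f_i$. Put $f^k=f_1^k-f_2^k$ and $f=f_1-f_2$. Then $\rho_{f^k}\to\rho_f$ pointwise.
\end{lemma}

\begin{proof}
The Arzel\`a--Ascoli theorem and semicontinuity of length give $\rho_f\le\liminf\rho_{f^k}$. Let $\gamma$ be a Lipschitz curve, and let $\gamma$ and $f_i\circ\gamma$ be differentiable at $t$. For $p\in\partial f_i(\gamma(t))$ the function $f_i\circ\gamma-\la p,\gamma\ra$ has a minimum at $t$, so $\la p,\gamma'(t)\ra=(f_i\circ\gamma)'(t)$. All cluster points of $\nabla f_i^k(\gamma(t))$ lie in $\partial f_i(\gamma(t))$. Hence $(f^k\circ\gamma)'\to(f\circ\gamma)'$ boundedly almost everywhere, and the lengths of the lifts of $\gamma$ converge. Thus $\limsup\rho_{f^k}\le\rho_f$.
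\end{proof}

Such $f_i^k$ exist by mollification. Adding $\sqrt{1+|x|^2}/k$, we may take their Hessians positive definite. We combine the lemma with the following standard facts.
\begin{enumerate}
\item[(i)] If $u_k\to u$ pointwise and $u_k-W_k$ is concave, where the $W_k$ are convex and uniformly Lipschitz, then $u$ is DC.
\item[(ii)] A locally semiconcave function is twice differentiable almost everywhere, and the singular part of its distributional Hessian is nonpositive. For smooth $f$, the function $\rho$ is locally semiconcave off the diagonal.
\item[(iii)] A continuous function on $\R^m$ which is locally convex (concave) off an affine subspace of codimension at least $2$ is convex (concave).
\end{enumerate}

Let $f$ be smooth and convex, and let $\Gamma:[0,\ell]\to\graph f$ be a minimal curve from $F(x)$ to $F(y)\ne F(x)$. Put $V_0=dF(x)v$ and $V_1=dF(y)w$, and let $P$ be parallel transport along $\Gamma$. Since the curvature is nonnegative, the second variation formula gives
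\begin{equation}\label{var}
\begin{gathered}
\rho(x+sv,y+sw)\le\ell+s\big(\la V_1,T(\ell)\ra-\la V_0,T(0)\ra\big)+\tfrac12s^2Q+o(s^2),\\
Q=\frac{|(V_1-PV_0)^\perp|^2}{\ell}+\la T(\ell),e\ra D^2f(y)(w,w)-\la T(0),e\ra D^2f(x)(v,v),
\end{gathered}
\end{equation}
where $\perp$ denotes the component orthogonal to $T(\ell)$.

Finally, if $r>0$ and $h$ are functions and $\beta=h/r$, the chain rule gives
\begin{equation}\label{chain}
D^2\big(r\Psi(\beta)\big)=r\Psi''(\beta)(d\beta)^2+\Psi'(\beta)D^2h+\big(\Psi(\beta)-\beta\Psi'(\beta)\big)D^2r .
\end{equation}

\section{Distance functions on convex surfaces}

\subsection{The distance of two variable points}

\begin{proposition}\label{propA}
Let $f:\R^2\to\R$ be smooth, convex and $L$-Lipschitz. Put $r=|x-y|$ and $\beta=\rho/r$. There is a convex $C$-Lipschitz function $W$ on $\R^4$, smooth off the diagonal, such that almost everywhere
$$D^2\rho\le D^2W+C_1r(d\beta)^2 .$$
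\end{proposition}

\begin{proof}
Call a field of quadratic forms {\it controlled} if it is at most $D^2W$ off the diagonal, for some $W$ as in the statement. All forms are evaluated at $(x,y)$ on a vector $(v,w)$. Write $w-v=\sigma(y-x)+w'$ with $w'\perp y-x$, so that $dr=\sigma r$ and $D^2r=|w'|^2/r$. Changing the sign of $(v,w)$, we assume $\sigma\ge0$. Put $H=D^2f$, let $U$ be the disc $B(x,3\Lambda r)$, and set
$$j(z)=v+\sigma(z-x),\qquad \delta(z)=\la\nabla f(z),j(z)\ra-\sigma f(z).$$
Then $\nabla\delta=Hj$.

{\it Step 1: three controlled forms.} Let $G(x,r)$ be smooth, convex and $C$-Lipschitz on $\R^2\times(0,\infty)$. The Hessian of $G(x,|x-y|)+C|x-y|$ is at least the second derivative of $G$ in the direction $(v,\sigma r)$. So this function is convex by (iii), and that second derivative is controlled.

Consider the Moreau envelope $m(p,r)=\min_z\{f(z)+|p-z|^2/(2r)\}$. It is smooth, jointly convex and $C$-Lipschitz, the minimizer being given by $p=z+r\nabla f(z)$. Its second derivative in a direction $(\dot p,\dot r)$ is $\la H(I+rH)^{-1}\xi,\xi\ra$, where $H=H(z)$ and $\xi=\dot p-\dot r\nabla f(z)$. Take
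$$G(x,r)=\int_{|\zeta|\le4\Lambda}m(x+r\zeta,r)\,d\zeta .$$
In the direction $(v,\sigma r)$ we have $\dot p=j(p)$, and so $\xi=j(z)$. Moreover $d\zeta=r^{-2}\det(I+rH)\,dz$, and $z\in U$ implies $|\zeta|\le4\Lambda$. For $2\times2$ matrices, $\det(I+rH)\,H(I+rH)^{-1}=H+r(\det H)I$. Hence
$$Q_0:=r^{-2}\int_U\big(H(j,j)+r|j|^2\det H\big)\,dz$$
is controlled.

Next let $h_1=f(y)-f(x)$, let $h_2$ be the mean of $f(x+r\zeta)-f(x)$ over $2\Lambda\le|\zeta|\le3\Lambda$, and put $\beta_i=h_i/r$. The $h_i$ are $C$-Lipschitz, $|\beta_i|\le C$, and $\pm D^2h_i$ are controlled. By \eqref{chain},
$$2r(d\beta_i)^2=D^2(r\beta_i^2)-2\beta_iD^2h_i+\beta_i^2D^2r .$$
Since $r\beta_i^2$ is $C$-Lipschitz, (iii) shows that $r(d\beta_i)^2$ is controlled. From $r\,d\beta_i=dh_i-\sigma h_i$ we get
\begin{equation}\label{betas}
r\,d\beta_1=\delta(y)-\delta(x)+\la\nabla f(y),w'\ra,\qquad r\,d\beta_2=\bar\delta-\delta(x),
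\end{equation}
where $\bar\delta$ is the mean of $\delta$ over the annulus $2\Lambda r\le|z-x|\le3\Lambda r$.

{\it Step 2: the second variation.} Let $\rho$ be twice differentiable at $(x,y)$, and let $\Gamma=F\circ\gamma$ be a minimal curve of length $\ell$ from $F(x)$ to $F(y)$. Put $\tau=\la T,e\ra$. Since $T'$ is a nonnegative multiple of $\nu$, we have $|T'|\le\Lambda\tau'$ (Liberman's lemma). In particular the total curvature of $\gamma$ is at most $C$.

The tangent field $J=dF(j)$ equals $\sigma F+\delta e$ up to a constant vector, so $J'=\sigma T+\delta'e$ along $\Gamma$. The fields $T$ and $\nu\times T$ are parallel. Hence the increments of $\la J,T\ra$ and $\la J,\nu\times T\ra$ along $\Gamma$ are $\sigma\ell+q$ and $\kappa$, where
$$q=\int_0^\ell\tau\delta'\,dt,\qquad\kappa=\int_0^\ell\la T\times e,\nu\ra\,\delta'\,dt .$$
As $v=j(x)$ and $w=j(y)+w'$, formula \eqref{var} gives
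\begin{equation}\label{hess}
\begin{gathered}
|r\,d\beta-q|\le C|w'|,\\
D^2\rho\le C(\kappa^2+|w'|^2)/r+H(x)(v,v)+H(y)(w,w).
\end{gathered}
\end{equation}

{\it Step 3: an estimate of $\kappa$.} Let $S$ be a circle with centre $x$ and radius in $[2\Lambda r,3\Lambda r]$. It surrounds $\gamma$. Put
$$\delta^*=\max_S\delta,\qquad\omega=\int_S|d\delta|,\qquad M=\int_U|j|\det H\,dz .$$
The function $\delta$ is nondecreasing on the ray from $z$ in the direction $j(z)$ (on every ray from $z$, if $j(z)=0$). So each $z$ inside $S$ is joined to $S$ by a segment on which $\int|d\delta|\le\delta^*-\delta(z)$.

Close $\gamma|_{[0,t]}$ by two such segments and an arc of $S$. The resulting closed curve has total curvature at most $C$, so its winding numbers are bounded by $C$. Since $\nu$ is a Lipschitz function of $\nabla f$ and $d\delta=\la j,d\nabla f\ra$, we have $|d\nu\wedge d\delta|\le C|j|\det H$. By Stokes' theorem, $\Theta(t):=\int_0^t\nu\delta'$ therefore satisfies
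$$|\Theta(t)|\le CM+\omega+(\delta^*-\delta(x))+(\delta^*-\delta(\gamma(t))).$$
Integration by parts gives
$$|\kappa|\le|\Theta(\ell)|+\Lambda\int_0^\ell|\Theta|\tau',\qquad\int_0^\ell(\delta^*-\delta)\tau'=\big[(\delta^*-\delta)\tau\big]_0^\ell+q .$$
Consequently
$$|\kappa|\le C\big(M+\omega+|q|+(\delta^*-\delta(x))+(\delta^*-\delta(y))\big).$$
The number $\delta^*$ exceeds the mean of $\delta$ over $S$ by at most $\omega$. Averaging over the circles $S$ and using \eqref{betas} and \eqref{hess}, we obtain
$$|\kappa|\le C\Big(M+\frac1r\int_U|Hj|\,dz+r|d\beta|+r|d\beta_1|+r|d\beta_2|+|w'|\Big).$$
We have $\int\det H\le\pi L^2$, $\int_U\tr H\le Cr$ and $|Hj|^2\le H(j,j)\tr H$. By the Cauchy--Schwarz inequality, the squares of the first two terms are at most $CrQ_0$. The assertion now follows from \eqref{hess} and Step 1.
\end{proof}

\begin{theorem}\label{A}
If $X$ is a convex surface in $\R^3$, then $\dist$ is DC on $X\times X$.
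\end{theorem}

\begin{proof}
Off the diagonal, take the square root in \cite[Theorem 3.4]{RZ}. Near any of its points, $X$ coincides with a congruent copy of the graph of a Lipschitz convex $f:\R^2\to\R$, and the two intrinsic metrics agree on a smaller neighbourhood. So it suffices to show that $\rho_f$ is DC.

Put $s=r\exp(-C_1\rho/r)$, with $s=0$ on the diagonal. If $f$ is smooth, then $-s$ is locally semiconcave off the diagonal. Proposition \ref{propA} and \eqref{chain} with $\Psi(\beta)=-\exp(-C_1\beta)$ give $D^2(-s)\le C_1D^2W$ almost everywhere. So $-s-C_1W$ is concave by (ii) and (iii). By Lemma \ref{approx} and (i), $s$ is DC for every $L$-Lipschitz convex $f$.

Now $\rho=C_1^{-1}r\log(r/s)$, and $(r,s)$ lies in the cone $r\exp(-C_1\Lambda)\le s\le r$. On this cone $r\log(r/s)$ is convex and Lipschitz, so it extends to a convex function on $\R^2$. Thus $\rho$ is a composition of DC mappings.
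\end{proof}

\subsection{The distance from a fixed point}

In the next lemma it is essential that the exponent exceeds $1$. The gain comes from a hole-filling argument.

\begin{lemma}\label{angle}
Let $f:\R^n\to\R$ be smooth and $L$-Lipschitz, with $f(0)=0$ and $D^2f>0$. For $x\ne0$ put $J=dF(x)x$, $\vf(s)=f(sx)$ and $b=\int_0^2s\vf''(s)\,ds$. Every minimal curve $\Gamma:[0,\ell]\to\graph f$ from $0$ to $F(x)$ satisfies
$$\big|T(\ell)-J/|J|\big|^2\le C(b/|x|)^{1+\ep},$$
where $\ep\in(0,1)$ depends only on $L$.
\end{lemma}

\begin{proof}
Rescale so that $|J|=1$; then $1/\Lambda\le|x|\le1$. We may assume $b<1/4$. The function $s\vf'-\vf$ increases from $0$ to $b$ on $[0,2]$, and $\int_1^2\vf''\le b$. Hence, with $J_s=dF(sx)x$,
\begin{equation}\label{ray}
|F(sx)-sJ|\le b\quad(0\le s\le2),\qquad|J_s-J|\le b\quad(1\le s\le2).
\end{equation}
In particular $\ell\ge3/4$. For $0<t\le1/2$ put
$$E(t)=\int_t^\ell|T-J|^2,\qquad D(t)=|\Gamma(t)-tJ|+b .$$
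We have $E(t)=2(\ell-t-\la F(x)-\Gamma(t),J\ra)$, and $2(|V|-\la V,J\ra)\le|V-J|^2$ for every vector $V$. By minimality, $E(t)\le\int|(F\circ z)'-J|^2$ for every curve $z$ from $\gamma(t)$ to $x$. Take
$$z(s)=sx+\frac{1-s}{1-t}(\gamma(t)-tx),\qquad t\le s\le1 .$$
For fixed $s$, the convex function $\lambda\mapsto f(z(s)+(\lambda-s)x)-\lambda\vf'(1)$ is bounded in absolute value by $CD(t)$ on $[0,2]$, by \eqref{ray}. So its derivative at $\lambda=s$ is bounded by $CD(t)/s$. Since $|z'-x|\le2D(t)$, we get $|(F\circ z)'(s)-J|\le CD(t)/s$, and
\begin{equation}\label{cacc}
E(t)\le CD(t)^2/t .
\end{equation}
Apply Hardy's inequality to $(\Gamma(s)-sJ)-(\Gamma(t)-tJ)$. With \eqref{cacc} it gives
$$G(t):=\int_t^{1/2}\frac{D(s)^2}{s^2}\,ds\le C\frac{D(t)^2}t+CE(t)\le C_1\frac{D(t)^2}t=-C_1tG'(t),$$
where we take $C_1>1$. So $t^\ep G(t)$ is nonincreasing for $\ep=1/C_1$. As $D(b)\le3b$, we have $G(b)\le Cb$, and thus $G(1/4)\le Cb^{1+\ep}$. Using \eqref{cacc} at a suitable $t\in[1/4,1/2]$, we conclude that $E(1/2)\le Cb^{1+\ep}$.

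It remains to pass to the endpoint. Put $P=\Gamma(1/2)$ and
$$g(s)=\dist(P,F(sx))-\la F(sx)-P,J\ra\ge0,\qquad1\le s\le2 .$$
Here $\dist(P,F(sx))\ge1/4$, so $g$ is semiconcave. Also $g(1)=E(1/2)/2$, and $g'_+(1)\le-|T(\ell)-J|^2/2$ by \eqref{var}. Let $T_s$ be the terminal tangent of a minimal curve from $P$ to $F(sx)$, and put $\theta=|T_s-J|$. By \eqref{var} and \eqref{ray}, for almost all $s$,
$$g'=\la T_s-J,J_s\ra\le-\theta^2/2+b\theta,\qquad g''\le4(\theta+b)^2+\theta\vf''.$$
So $Y:=2b^2-g'_+$ satisfies $Y\ge\theta^2/4+b^2\ge b\theta$ almost everywhere. Therefore $Y'\ge-(C+\vf''/b)Y$ in the sense of distributions. Since $\int_1^2\vf''\le b$, we get $Y\ge cY(1)$ on $[1,2]$. Thus
$$0\le g(2)=g(1)+2b^2-\int_1^2Y\le Cb^{1+\ep}-c|T(\ell)-J|^2.\qedhere$$
\end{proof}

\begin{theorem}\label{B}
If $X$ is a convex surface in $\R^{n+1}$ and $x_0\in X$, then $\dist(x_0,\cdot)$ is DC on $X$.
\end{theorem}

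\begin{proof}
Localize and approximate as for Theorem \ref{A}. It then suffices to take $f$ as in Lemma \ref{angle}, put $u=\rho(0,\cdot)$, and find a convex $C$-Lipschitz $W$ with $D^2u\le D^2W$ almost everywhere. Put
$$W_0(x)=\int_0^3f(tx)\,dt,\qquad h(x)=\int_0^3(6t-12)f(tx)\,dt .$$
Both functions are $C$-Lipschitz, $W_0$ is convex, and $D^2h\ge-12D^2W_0$. Integration by parts gives
$$h(x)=\int_0^3t(3-t)^2D^2f(tx)(x,x)\,dt,\qquad dh(x)v=\int_0^32t^2(3-t)D^2f(tx)(x,v)\,dt .$$
Hence $h\ge b>0$ for $x\neq0$, and $(dh)^2\le12h\,D^2W_0$ by the Cauchy--Schwarz inequality.

Let $r=|x|$, $\beta=h/r\le C$ and $q=1+\ep$. Evaluate all forms on $v=\sigma x+v'$, where $v'\perp x$. By \eqref{var} and Lemma \ref{angle},
$$D^2u\le C\sigma^2r\beta^q+CD^2r+D^2f .$$
Since $\sigma h=dh-r\,d\beta$, we have
$$\sigma^2r\beta^q\le2r\beta^{q-2}(d\beta)^2+24\beta^{q-1}D^2W_0 .$$
Finally, \eqref{chain} gives
$$q(q-1)\,r\beta^{q-2}(d\beta)^2\le D^2W_1,\qquad W_1:=r\beta^q+CW_0+Cr .$$
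The function $W_1$ is $C$-Lipschitz, and it is convex by (iii). We can take $W=C(W_1+W_0+r)+f$.
\end{proof}

\section{Distance functions on DC and semiconcave surfaces}

\subsection{Two-dimensional surfaces}

In the next two lemmas $f=f_1-f_2$ and $g=f_1+f_2$, where $f_1,f_2$ are smooth, convex and $L/2$-Lipschitz on $\R^2$. Then
$$D^2f(\xi,\eta)^2\le D^2g(\xi,\xi)\,D^2g(\eta,\eta),\qquad|\det D^2f|\le\det D^2g .$$
So the measure $\mu=\det D^2g\,dx$, whose mass is at most $\pi L^2$, dominates the absolute Gauss curvature $|K|\,dA$ of the graph.

For a plane curve $\alpha$ parametrized by arc length put $E(\alpha)=\int D^2g(\alpha',\alpha')$. If $\alpha$ is a segment, then $E(\alpha)\le2L$, and the total absolute geodesic curvature of $F\circ\alpha$ is at most $E(\alpha)$. Let $\gamma$ be the projection of a minimal curve. By the geodesic equation its total curvature is at most $E(\gamma)$. By minimality,
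\begin{equation}\label{len}
\Ha^1(\gamma\cap B(z,R))\le2\Lambda R\quad\text{for every disc }B(z,R).
\end{equation}

\begin{lemma}\label{spiral}
If $z\notin\gamma$, then $\gamma$ has at most $C$ nonoverlapping subarcs whose convex hulls contain $z$.
\end{lemma}

\begin{proof}
Let $z=0$. By Sard's theorem we can rotate the axes so that $\gamma$ is transversal to them. They cut $\gamma$ into finitely many arcs. Apart from the first and the last, each is either a {\it crossing}, which joins the two sides of a quadrant, or a {\it return} to the same half-axis. On a subarc whose convex hull contains $0$ the polar angle ranges over an interval of length at least $\pi$, so the subarc contains a crossing. It thus suffices to count {\it blocks}, a block being a crossing together with the returns which immediately follow it.

Let $A(t,\theta)$ be the second radial derivative of $g$ in polar coordinates. Define a measure on $(0,\infty)$, of mass at most $C$, by
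$$m(I)=\mu\{x:|x|\in I\}+\int_I\Big(\int_0^{2\pi}A(t,\theta)\,d\theta+\sum_{i=1}^4A(t,i\pi/2)\Big)dt .$$
To a block on which $|x|$ has minimum $t_-$ and maximum $t_+$ assign $I=[t_-/2,t_+]$. Call the block {\it good} if $m(I)\le\ep$, where $\ep=\ep(L)<1/\Lambda$ will be small. If $t\in I$, the block meets $\{|x|\le2t\}$. Its diameter is at least $t/\sqrt2$, since it meets both axes. So it has length at least $t/3$ in $B(0,3t)$. By \eqref{len}, each $t$ lies in at most $18\Lambda$ of the intervals $I$. Hence at most $C/\ep$ blocks are not good.

Let $\psi\in[0,\pi]$ be the angle between $T$ and $J=dF(x)x$. Let $\psi_0,\psi_1$ be its values at the beginning and the end of an arc of a good block. A return and a segment of an axis bound a digon, and the Gauss--Bonnet formula gives
\begin{equation}\label{ret}
\psi_0+\psi_1\le\ep\quad\text{or}\quad(\pi-\psi_0)+(\pi-\psi_1)\le\ep .
\end{equation}

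Now consider a crossing, say a counterclockwise one. Choose $t\in(t_-/2,t_-)$ with $t\int A(t,\theta)\,d\theta\le2\ep$. Along the circle $|x|=t$ we have $\dot J=dF(\dot x)+D^2f(x,\dot x)e$, where the dot is $d/d\theta$. Also $\int D^2g(\dot x,\dot x)\,d\theta=\int\la\nabla g,x\ra\,d\theta\le2\pi Lt$. So along a quarter of this circle $J$ turns, relative to a parallel field, through the angle
$$\Omega=\int\frac{\la\dot J,\nu\times J\ra}{|J|^2}\,d\theta\ge\frac\pi{2\Lambda}-\sqrt{4\pi L\ep}.$$
Apply the Gauss--Bonnet formula to the quadrilateral bounded by the crossing, two segments of the axes and the quarter circle. The exterior angles at the ends of the crossing are $\psi_0$ and $\pi-\psi_1$. The quarter circle with its two corners contributes $\pi-\Omega$. The remaining terms total at most $\ep$ in absolute value. So, for small $\ep$,
\begin{equation}\label{cross}
\psi_0-\psi_1\ge\Omega-\ep\ge1/\Lambda .
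\end{equation}

By \eqref{ret} and \eqref{cross}, a good block which contains a return ends with $\psi\le\ep$, and then the next block cannot be good. So \eqref{cross} allows at most $\pi\Lambda$ consecutive good blocks, and the lemma follows.
\end{proof}

\begin{lemma}\label{turn}
We have $E(\gamma)\le C$. In particular, the total curvature of $\gamma$ is at most $C$.
\end{lemma}

\begin{proof}
Cover the closed disc of radius $L$ by $C\ep^{-2}$ open discs of a small radius $\ep$. Divide $\gamma$ into finitely many arcs and assign to each a disc containing its image under $\nabla g$. Fix a disc $B(p,\ep)$. Form a curve $\tilde\gamma$ from the arcs assigned to it, replacing each intermediate part $\alpha$ of $\gamma$ by its chord $\bar\alpha$. It suffices to prove $E(\tilde\gamma)\le C$ for some $\ep=\ep(L)$.

At the endpoints of $\tilde\gamma$, and wherever it turns, $|\nabla g-p|\le\ep$. If $k$ is its total curvature, integration by parts gives
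$$E(\tilde\gamma)=\int\la\tilde\gamma',d(\nabla g\circ\tilde\gamma-p)\ra\le\ep(2+k).$$
Suppose that $\alpha$ and $\bar\alpha$ form a nonzero angle at an endpoint. Follow $\alpha$ from there until it first meets $\bar\alpha$ again. We obtain a digon contained in $\conv\alpha$. By the Gauss--Bonnet formula, the interior angles of its lift have sum at most $E(\bar\alpha)+\mu(\conv\alpha)$. Projection increases angles at most $\Lambda$ times, and $\sum_\alpha\mu(\conv\alpha)\le C$ by Lemma \ref{spiral}. Hence $k\le C_1E(\tilde\gamma)+C$, with constants independent of $\ep$. Take $\ep=1/(2C_1)$.
\end{proof}

\begin{theorem}\label{C}
If $f:\R^2\to\R$ is DC and $x_0\in\R^2$, then $u=\rho_f(x_0,\cdot)$ is DC on $\R^2$.
\end{theorem}

\begin{proof}
The values of $u$ on a bounded set depend only on the values of $f$ on a large disc. So we may assume that $f_1,f_2$ are $L/2$-Lipschitz. By Lemma \ref{approx} and (i), it suffices to treat smooth $f_1,f_2$ and to find a convex $C$-Lipschitz function whose difference with $u$ is convex.

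In geodesic polar coordinates at $F(x_0)$ the metric is $dt^2+G^2d\theta^2$ for $0<t<t(\theta)$, where $t(\theta)\le\infty$ is the cut distance. Let $\gamma_\theta$ be the projections of the radial minimal curves, and $\tau$ their unit tangents. Since $G_{tt}=-KG$,
$$G_t\le a(\theta):=1+\int_0^{t(\theta)}|K|G\,dt,\qquad\int_0^{2\pi}a(\theta)\,d\theta\le2\pi+\pi L^2 .$$
Let $v^*$ be the vector $v$ rotated through $\pi/2$. Off $x_0$ and the cut locus,
$$D^2u(v,v)=\frac{G_t}G\,|(dF\,v)^\perp|^2+\la T,e\ra D^2f(v,v)\le\Lambda^2\frac{a(\theta)}G\la v^*,\tau\ra^2+D^2g(v,v).$$
Define the matrix-valued measure
$$\Sigma=\int_0^{2\pi}a(\theta)\;\tau\otimes\tau\;\Ha^1|_{\gamma_\theta}\,d\theta .$$
We have $dx\le G\,dt\,d\theta$, and $dt\le\Lambda\,d\Ha^1$ on $\gamma_\theta$. So by (ii), as distributions off $x_0$,
\begin{equation}\label{sig}
\partial_{vv}(u-g)\le\Lambda^3\,\Sigma(v^*,v^*).
\end{equation}

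The divergence of $\tau\otimes\tau\,\Ha^1|_{\gamma_\theta}$ is a measure of mass at most $2$ plus the total curvature of $\gamma_\theta$. By Lemma \ref{turn}, $\operatorname{div}\Sigma=\xi\lambda$, where $|\xi|=1$ and $\lambda\ge0$ has mass at most $C$. Therefore
$$\tilde\Sigma=\Sigma+\int\xi(z)\otimes\xi(z)\;\Ha^1|_{z-[0,\infty)\xi(z)}\,d\lambda(z)$$
is symmetric, nonnegative and divergence free. Such a field has an Airy potential: by the Poincar\'e lemma, applied twice, there is $W$ with $\partial_{vv}W=\tilde\Sigma(v^*,v^*)$ for all $v$. The function $W$ is convex, and we normalize it so that $W\ge W(x_0)=0$.

By \eqref{len}, $\Delta W(B(x_0,R))\le CR$, so the mean of $W$ over $B(x_0,R)$ is at most $CR$. Being convex and nonnegative, $W$ then satisfies $W(x)\le C|x-x_0|$, and is $C$-Lipschitz. By \eqref{sig} and (iii), $u-g-\Lambda^3W$ is concave.
\end{proof}

\subsection{Higher dimensions}

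We start from a cone on which each point of a segment is reached by a circle of minimal curves. We then lengthen all these curves except a finite family. The members of the family are at distance about $a$ from each other, while their endpoints are only $a^2$ apart.

Let $1/a$ be a large integer. In the flat cylinder $\R\times(\R/2\pi\Z)$, the points of $N_a=\{(ja^2,2\pi ja):j\in\Z\}$ have mutual distances at least $a$. Put
$$p_a(z)=\int_0^{\dist(z,N_a)}\min\{t\log(1/a),\,(a/2-t)_+\}\,dt .$$
This $C^{1,1}$ function vanishes on $N_a$, and
\begin{gather}
0\le p_a\le a^2,\qquad|\nabla p_a|\le a,\qquad-I\le D^2p_a\le\log(1/a)\,I,\label{p1}\\
p_a(S,\theta)\ge\tfrac1{32}a^4\log(1/a)\quad\text{if }\dist(S,a^2\Z)\ge a^2/4 .\label{p2}
\end{gather}

\begin{theorem}\label{D}
For every $n\ge3$ there are $x_0\in\R^n$ and a Lipschitz semiconcave function $f:\R^n\to\R$, of class $C^{1,\beta}$ for all $\beta<1$, such that $\rho_f(x_0,\cdot)$ is not locally DC on $\R^n\setminus\{x_0\}$.
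\end{theorem}

\begin{proof}
It suffices to treat $n=3$, since we can then multiply the graph by $\R^{n-3}$.

{\it Construction.} Let $f_0$ be smooth and equal to $\sqrt3|x|$ for $|x|\ge1/10$. Put $x_0=-e_1/2$ and $y_s=se_1/2$. Let $\alpha(x)\in[0,\pi/2]$ be half the angle between $x$ and $e_1$, and let $\theta$ be the polar angle of $(x_2,x_3)$. The map
$$Z(x)=2|x|\exp(i\alpha(x))\in\mathbb C$$
unfolds the part of the cone over each half-plane $\theta=\mathrm{const}$ isometrically onto a quadrant, with $Z(x_0)=i$ and $Z(y_s)=s$. The line through $i$ and $Z$ meets the real axis at $S=\operatorname{Re}Z/(1-\operatorname{Im}Z)$. The functions $S\in(1,2)$, $\theta$ and $\alpha\in(0,\pi/2)$ are smooth coordinates on an open set on which $2|x|\ge1/\sqrt2$. Each curve $S=s$, $\theta=\mathrm{const}$ joins $x_0$ to $y_s$, and its lift to the cone has length $\sqrt{1+s^2}$.

For $k\ge3$ put $I_k=(1+2^{-k},1+2^{1-k})$ and $\delta_k=4^{-k}$. Take a smooth function $\chi_k(S,\alpha)\in[0,1]$ with compact support in $I_k\times(0,3\delta_k)$, equal to $1$ when $S$ is in the middle half of $I_k$ and $\delta_k\le\alpha\le2\delta_k$. Put
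$$h_k=\ep_k\,\chi_k(S,\alpha)\,p_{a_k}(S,\theta),\qquad h=\sum_kh_k,\qquad f=f_0-h .$$
By \eqref{p1}, for $0<\ep_k\le1$ we have
$$D^2h_k\ge-C_k\ep_kI,\qquad|\nabla h_k|\le C_ka_k,\qquad|D^2h_k|\le C_k\log(1/a_k),$$
with $C_k$ independent of $a_k$. Fix $\ep_k$ with $C_k\ep_k\le2^{-k}$. Then take $a_k$ so small that $h_k\le2^{-k}$, that the $C^{1,1-1/k}$ norm of $h_k$ is at most $2^{-k}$, and that the estimates below hold; these requirements depend only on $k$ and $\ep_k$. Then $f$ is semiconcave and has the stated regularity.

{\it Oscillation of the distance.} Put $\eta(s)=\rho_f(x_0,y_s)-\sqrt{1+s^2}$, and write $a=a_k$, $\delta=\delta_k$. If $ja^2\in I_k$, then $h$ vanishes on the curve $S=ja^2$, $\theta=2\pi ja$, and so
\begin{equation}\label{low}
\eta(ja^2)\le0 .
\end{equation}
We claim that for $s=(j+\frac12)a^2$ in the middle third of $I_k$,
\begin{equation}\label{high}
\eta(s)>a^4/(2000\,\delta).
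\end{equation}
Suppose not, and take a minimal curve from $F(y_s)$ to $F(x_0)$. It avoids the set $|x|\le1/10$, since otherwise its length would be at least $(s-\frac15)+(1-\frac15)\ge\sqrt{1+s^2}+\frac1{10}$. Along the curve put
$$R=\tfrac12\big(|x|+\sqrt3f(x)\big)=2|x|-\tfrac{\sqrt3}2h,\qquad\zeta=R\exp(i\alpha).$$
Where $h\ne0$ we have $\sqrt3R\ge1$, so $4|x|^2\ge R^2+h$ everywhere on the curve. As the speed is $1$,
$$1\ge R'^2+4|x|^2\alpha'^2\ge|\zeta'|^2+h\alpha'^2 .$$
The curve $\zeta$ joins $s$ to $i$. With $\omega=(i-s)/|i-s|$ it follows that
$$\int\big(|\zeta'-\omega|^2+h\alpha'^2\big)\le\int\big(2-2\la\zeta',\omega\ra\big)=2\eta(s).$$
In particular, $|\zeta(t)-s-t\omega|\le\sqrt{24\delta\eta(s)}\le a^2/9$ for $t\le12\delta$. The argument of $s+12\delta\omega$ exceeds $5\delta/2$. So, for small $a$, there is a subinterval of $[0,12\delta]$ on which $\alpha$ runs from $\delta$ to $2\delta$ and stays between these values. There $\int\alpha'^2\ge\delta/12$, so at one of its points
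$$h\le24\eta(s)/\delta\le a^4/\delta^2 .$$
We have $|Z-\zeta|\le h$, and $S$ is a $2$-Lipschitz function of $Z$ near the segment $[s,s+12\delta\omega]$. So at this point $|S-s|\le2(a^2/9+a^4/\delta^2)\le a^2/4$. Thus $\chi_k=1$ there, and \eqref{p2} gives $h\ge\ep_ka^4\log(1/a)/32$. For small $a$ this is a contradiction, which proves \eqref{high}.

If $\rho_f(x_0,\cdot)$ were DC near $y_1$, then $\eta'_+$ would have bounded variation near $1$. But by \eqref{low} and \eqref{high}, its variation is at least $ca_k^2/\delta_k$ on each of $c2^{-k}/a_k^2$ nonoverlapping subintervals of $I_k$. So its variation on $I_k$ is at least $c2^k$, which is unbounded.
\end{proof}

\section{An application}

The same perturbation answers the Question of \cite{PZ}, which arose in the theory of WDC sets, in all the cases left open there.

\begin{theorem}\label{E}
For every $n\ge2$ there is a DC function $g:\R^n\to\R$ such that the Euclidean distance $d$ from $\graph g$ is not DC on $\R^{n+1}$.
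\end{theorem}

\begin{proof}
Again it suffices to treat the lowest dimension, $n=2$. Take a smooth $\chi:\R\to[0,1]$ supported in $[-1,1]$ and equal to $1$ on $[-1/2,1/2]$. For $k\ge2$ write $\delta=8^{-k}$, $b=16^{-k}$, $t=x_1-2^{-k}$, $a=a_k$, and put
$$g_k(x)=\chi(t/b)\big(\delta-\sqrt{\delta^2-t^2}\big)-\ep_k\,\chi(t/b)\,p_a(x_2,4\pi t/b),\qquad g=\sum_kg_k .$$
The first term depends only on $x_1$, and its derivative has variation at most $Cb/\delta=C2^{-k}$. By \eqref{p1} we can choose $\ep_k>0$, independently of $a$, so that the second terms have a semiconcave sum. So $g$ is DC.

The squared distance of $P_s=(2^{-k},s,\delta)$ from $(x,g(x))$ is
$$\delta^2+A(x)+(x_2-s)^2,\qquad A=t^2+(\delta-g)^2-\delta^2 .$$
For $|t|\le2\delta$ we have $g=g_k$. Where $\chi(t/b)\le1/2$, the function $A$ therefore has a positive lower bound independent of $a$. Elsewhere $A\ge\ep_k\delta p_a/2$. If $a$ is small and $s\in a^2(\Z+\frac12)$, then \eqref{p2} gives $d(P_s)^2\ge\delta^2+a^4/16$. On the other hand, $d(P_s)\le\delta$ for $s\in a^2\Z$. So the derivative of $s\mapsto d(P_s)$ has variation at least $c/\delta=c8^k$ on $[0,1]$. For a DC function these variations are uniformly bounded over all segments in a bounded set.
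\end{proof}

\section{Remarks and questions}

In the terminology of \cite[Section 5]{RZ}, the natural DC structure of every $n$-dimensional DC (or semiconcave) graph is compatible with its intrinsic metric if and only if $n\le2$. Theorem \ref{D} also shows that for $n\ge3$ the theorem on $\dist^2$ does not extend from convex to semiconcave surfaces.

The H\"older exponent in Theorem \ref{D} cannot be raised to $1$. If $f$ is locally $C^{1,1}$, the graphs of its mollifications have locally uniformly bounded curvature, and the second variation formula shows that $\rho_f(x_0,\cdot)$ is locally semiconcave off $x_0$.

The proof of Proposition \ref{propA} uses $n=2$ in an essential way: parallel transport along a geodesic is determined by $T$ and $\nu$, and the geodesic can be surrounded by a circle. So the following question remains.
\medskip

{\bf Problem.}\ Let $X\subset\R^{n+1}$ be a convex surface, $n\ge3$. Is $\dist$ DC near the diagonal of $X\times X$?

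\end{document}
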